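# The optimal exponents in the stability inequality for Yamabe minimizers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$. Put $p=\frac{2n}{n-2}$, $c_n=\frac{4(n-1)}{n-2}$ and
$$Q(u)=\frac{\int_M (c_n|\nabla u|^2+R_gu^2)\,d\mathrm{vol}_g}{\left(\int_M u^p\,d\mathrm{vol}_g\right)^{2/p}},\qquad 0\le u\in H^1(M),\quad u\not\equiv0 .$$
Let $Y=\inf Q$, let $\mathcal M$ be the cone of minimizers, and write $d(u,\mathcal N)=\inf_{v\in\mathcal N}\|u-v\|_{H^1}/\|u\|_{H^1}$. Call $\beta$ *admissible* if, for some $c>0$,
$$Q(u)-Y\ge c\,d(u,\mathcal M)^\beta\quad\text{for all }u .$$

**Previous results.** Bianchi and Egnell [BE] proved that the optimal exponent on the round sphere is $2$. Engelstein, Neumayer and Spolaor [ENS] proved that on every closed manifold some unspecified $\beta\ge2$ is admissible, and that $\beta=2$ is admissible generically. Using [CCR], they showed that $\beta\ge4$ is necessary on $S^1(1/\sqrt{n-2})\times S^{n-1}$. Frank [F] proved that the optimal exponent there is $4$. Attainment of the best constant $c$ is studied in [AKRW].

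To my knowledge, $2$ and $4$ are the only optimal exponents known to occur. It was asked in [ENS] whether arbitrarily large exponents can be necessary, as they are for the isoperimetric problem [CES].

**New results.** We answer this question and, in every dimension $n\ge6$, determine all optimal exponents. Put
$$\mathcal E=\{2\}\cup\big(\mathbb Q\cap[4,\infty)\big),\qquad \mathcal E_0=\{2,4\}\cup\big(\mathbb Q\cap[6,\infty)\big).$$
The *nullity* of a minimizer is the dimension of the kernel of the Hessian of $Q$, modulo scaling. On the round sphere it is $n+1$.

**Theorem A.** *Suppose $(M,g)$ is not conformal to the round sphere.*

1. *Every minimizer has nullity at most $n$.*
2. *There is a least admissible exponent $\alpha=\alpha(M,[g])$, and $\alpha\in\mathcal E$. If there are only finitely many unit-volume minimizers, then $\alpha\in\mathcal E_0$.*
3. *There is a cone $\mathcal N\supset\mathcal M$ over a finite union of analytic discs of dimension at most $n$ such that*
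$$Q(u)-Y\ge c\,\big(d(u,\mathcal N)^2+d(u,\mathcal M)^\alpha\big)\quad\text{for all }u .$$

**Theorem B.** *For every $n\ge6$, each element of $\mathcal E$ is the optimal exponent of a smooth metric on $S^3\times S^3\times T^{n-6}$. Thus the set of optimal exponents in dimension $n$ is exactly $\mathcal E$.*

**Theorem C.** *Let $M$ be any closed connected manifold of dimension $n\ge3$ that admits positive scalar curvature. Let $f$ be a polynomial on $\mathbb R^{n-2}$ with $f(0)=0$ and $f>0$ elsewhere. Let $\beta(f)$ be the least $\beta$ such that $f\ge c|z|^\beta$ near $0$. Then $M$ carries a smooth metric with a unique unit-volume minimizer and $\alpha(M,[g])=\beta(f)$.*

*In particular, every positive even integer occurs on $M$, and so does every $\alpha\in\mathcal E_0$ for which $\alpha/2$ has denominator at most $n-2$.*

So both assertions of Theorem A(2) are sharp. Since $\alpha=2$ whenever $Y\le0$, we also obtain a dichotomy: *the optimal exponents on a closed manifold are unbounded if it admits positive scalar curvature, and all equal $2$ otherwise.* We do not determine the full set of exponents for $n=3,4,5$.

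The reduction to a Łojasiewicz inequality comes from [ENS], and rationality of Łojasiewicz exponents is classical [BR]. Other borrowed ideas are credited where they are used. The symbol $\asymp$ means comparability up to positive constants.

## 2. A uniform reduction lemma

Let $\mu$ be the normalized volume measure; integrals and $L^q$ norms on $M$ now refer to $\mu$. Put $V=V_g=R_g/(n(n-1))$, $\kappa=(p-2)/n$, and
$$N(u,v)=\int\kappa\langle\nabla u,\nabla v\rangle+uv,\qquad \|u\|^2=N(u,\bar u),$$
$$E(u,v)=N(u,v)+\int(V-1)uv,\qquad B(u,v)=N(u,v)-(p-1)\int uv .$$
Then $Q=n(n-1)\mathrm{vol}(M)^{2/n}\mathcal Q$, where $\mathcal Q(u)=E(u,u)/(\int u^p)^{2/p}$. The differential of $\mathcal Q$ is $2(\int u^p)^{-2/p}\mathrm{Res}(u)$, where
$$\mathrm{Res}(u)[\varphi]=E(u,\varphi)-\Lambda(u)\int u^{p-1}\varphi,\qquad \Lambda(u)=\frac{E(u,u)}{\int u^p}.$$
These expressions extend holomorphically to complex $u$ uniformly close to $1$. Fix $\nu=3n/2$. For a linear functional $\xi$ put
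$$\|\xi\|_*=\inf\Big\{\|F\|_\nu+\|h\|_{\nu/2}:\ \xi[\varphi]=\int\langle F,\nabla\varphi\rangle+h\varphi\ \text{ for all }\varphi\Big\}.$$

**Lemma 1.** *Let $U_z$, for $z\in\mathbb C^\ell$ with $|z|<\frac12$, be a holomorphic family in $C^1(M)$, real for real $z$, with $U_0=1$. Put $\psi_0=1$, $\psi_i=\partial_{z_i}U_z|_{z=0}$, and $H=\{w\in H^1:\int w\psi_i=0,\ 0\le i\le\ell\}$. Assume:*

* *(H1) $\|U_z\|_{C^1}\le L$, and the $L^2$ Gram matrix of the $\psi_i$ is at least $1/L$;*
* *(H2) $\|u\|_p\le L\|u\|$ on $H^1$, and $B(w,w)\ge\|w\|^2/L$ for real $w\in H$.*

*There are $\delta,r_0,r_1,C>0$, depending only on $n,\ell,L$, with the following property. If $\|V-1\|_{\nu/2}\le\delta$, there is a holomorphic family $u_z=U_z+w_z$, for $|z|<r_0$, with $w_z\in H$ and $u_z>0$ for real $z$, such that:*

*(a) $\|w_z\|+\|w_z\|_\infty\le C\|\mathrm{Res}(U_z)\|_*$ and $|\mathcal Q(u_z)-\mathcal Q(U_z)|\le C\|\mathrm{Res}(U_z)\|_*^2$.*

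*(b) Every $u\ge0$ with $\|u-1\|<r_1$ can be written as $u=c(u_z+h)$, with $c$ near $1$, $z$ real, $|z|<r_0/2$ and $h\in H$. Moreover $\mathcal Q(u)-\mathcal Q(u_z)\asymp\|h\|^2$.*

*Proof.* Give $\mathcal X=H\cap L^\infty$ the norm $\|w\|+\|w\|_\infty$. By (H2), the equation $B(w,\cdot)=\xi$ on $H$ has a unique solution $w\in H$, and $\|w\|\le C\|\xi\|_*$. On all of $H^1$ we have $B(w,\varphi)=\xi[\varphi]+\sum c_i\int\psi_i\varphi$. Testing with the $\psi_i$ gives $|c_i|\le C\|\xi\|_*$. Since $\nu>n$, Moser iteration gives $\|w\|_{\mathcal X}\le C\|\xi\|_*$. The iteration uses only the Sobolev constant and $\mu(M)=1$; see the proof of [GT, Theorem 8.15].

Write $\mathrm{Res}(U_z+w)=\mathrm{Res}(U_z)+B(w,\cdot)+\mathcal R(w)$, where $\mathcal R(w)$ is the function
$$(V-1)w+(p-1)w-\Lambda(U_z+w)(U_z+w)^{p-1}+\Lambda(U_z)U_z^{p-1}.$$
We have $\mathcal R(0)=0$. Elements of $H$ have mean zero, so the derivative of $\mathcal R:\mathcal X\to L^{\nu/2}$ is $O(\delta+|z|+\|w\|_{\mathcal X})$. Also $\|\mathrm{Res}(U_z)\|_*\le C(\delta+|z|)$.

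The contraction principle therefore gives a unique small $w_z\in\mathcal X$ with $\mathrm{Res}(u_z)|_H=0$. It is holomorphic in $z$, real for real $z$, and satisfies the first bound in (a). Integrating $d\mathcal Q$ from $U_z$ to $u_z$ gives the second.

For (b), apply the inverse function theorem to $(c,z)\mapsto(\int cU_z\psi_i)_i$; this is uniform by (H1). The map $u\mapsto|u|^{p-2}$ from $L^p$ to $L^{p/(p-2)}$ is Hölder continuous on bounded sets, with constants independent of the probability space. Hence near $1$ the Hessian of $\mathcal Q$ on $H$ is uniformly close to $2B$. Taylor's formula at $u_z$ finishes the proof. ∎

## 3. Proof of Theorem A

A conformal change of background metric changes $d$ by a bounded factor. So we may take any given minimizing metric as the background.

If $Y\le0$, then $R_g$ is a nonpositive constant. Since $\|u\|_2\le\|u\|_p$, we get $Q(u)-Y\ge c\|\nabla u\|_2^2/\|u\|_p^2$. By the Poincaré inequality, the minimizers are the constants, the nullity is $0$, and $\alpha=2$.

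Now let $Y>0$ and scale so that $V=1$. Then $\|u\|_p\le\|u\|$ for all $u$. The nullity is $\ell=\dim K$, where $K=\{\varphi:-\Delta\varphi=n\varphi\}$.

### The nullity

We expand to fourth order, as in [F]. For small bounded $v$ of mean zero,
$$\|1+v\|^2-\|1+v\|_p^2=B(v,v)-(p-1)(p-2)\Big[\tfrac13\!\int\! v^3+\tfrac{p-3}{12}\!\int\! v^4-\tfrac{p-1}4\Big(\!\int\! v^2\Big)^2\Big]+O(\|v\|_\infty^5).$$
Take $v=s\varphi+s^2\chi$, where $\varphi\in K$, $\int\varphi^2=1$, and $\chi$ is smooth with mean zero. Put $m=\int\varphi^4$. The left side is nonnegative, so $\int\varphi^3=0$ and
$$D(\chi):=\int\Big(\frac{|\nabla\chi|^2}n-\chi^2-(p-1)\varphi^2\chi\Big)-\frac{(p-1)(p-3)}{12}m+\frac{(p-1)^2}4\ge0 .$$
Choose $\chi_0=\frac p4(\varphi^2-1)$. Since $\int\varphi^2|\nabla\varphi|^2=nm/3$,
$$D(\chi_0)=\frac{3p-2}{48}\big(3(3p-2)-(5p-6)m\big).$$
Hence $m\le3(n+1)/(n+3)$.

Let $\Psi=(\psi_1,\dots,\psi_\ell)$ be an $L^2$-orthonormal basis of $K$. Averaging over $\varphi=e\cdot\Psi$ with $e\in S^{\ell-1}$ gives
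$$\frac{3\ell}{\ell+2}\le\frac3{\ell(\ell+2)}\int|\Psi|^4\le\frac{3(n+1)}{n+3}.$$
Thus $\ell\le n+1$.

Suppose $\ell=n+1$. Then $|\Psi|^2\equiv n+1$, and $D(\chi_0)=0$ for every unit $\varphi\in K$. So $\chi_0$ minimizes $D$. Its Euler–Lagrange equation is $-\Delta(\varphi^2)=2(n+1)(\varphi^2-1)$, that is, $|\nabla\varphi|^2+\varphi^2=n+1$. By polarization, $X=\Psi/\sqrt{n+1}:M\to S^n$ satisfies $\langle\nabla X_i,\nabla X_j\rangle=\delta_{ij}-X_iX_j$. Hence $X$ is a local isometry, and therefore an isometry. This is excluded, which proves (1).

### The exponent

Apply Lemma 1 with $U_z=1+z\cdot\Psi$. Here $\mathrm{Res}(U_z)=O(|z|^2)$ and $\mathcal Q(U_z)=1+O(|z|^3)$. So $q(z)=\mathcal Q(u_z)-1$ is analytic, nonnegative for real $z$, and $O(|z|^3)$. Nonnegativity forces $q=O(|z|^4)$.

Let $Z$ be its real zero set. The minimizers near $1$ are the functions $cu_z$ with $z\in Z$, and $(c,z,h)\mapsto c(u_z+h)$ is a local diffeomorphism. Therefore, near $1$,
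$$Q(u)-Y\asymp\|h\|^2+q(z),\qquad d(u,\mathcal M)\asymp\|h\|+\mathrm{dist}(z,Z).\tag{1}$$
Restrict to small $h$ and to $z$ in a small closed ball $\mathbb B$.

If $q\equiv0$, which includes the case $\ell=0$, the least exponent on this neighbourhood is $2$.

Otherwise, $s\mapsto\min\{q(z):z\in\mathbb B,\ \mathrm{dist}(z,Z)=s\}$ is positive for small $s>0$ and subanalytic. By its Puiseux expansion it is comparable to $s^\beta$ with $\beta\in\mathbb Q$; see [BM, BR]. Let $q_k$, with $k\ge4$, be the lowest nonzero homogeneous part of $q$, and choose $e$ with $q_k(e)\ne0$. Then $q(se)\asymp s^k$ and $\mathrm{dist}(se,Z)\asymp s$. So $\beta\ge4$, and by (1) $\beta$ is the least exponent on the neighbourhood.

Suppose in addition that $0$ is isolated in $Z$. If the quartic part of $q$ is positive definite, then $\beta=4$. If it vanishes at some $e\neq0$, nonnegativity gives $q(se)=O(s^6)$, so $\beta\ge6$.

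Since $Y<Y(S^n)$, normalized minimizing sequences are precompact in $H^1$ (Lions; see [ENS, Lemma 4.1]). So the cones over finitely many such neighbourhoods contain every $u$ with sufficiently small deficit. As $d\le1$, the least admissible exponent is the maximum of the finitely many local ones. This proves (2).

For (3), let $\mathcal N$ be the union of the corresponding cones $\{cu_z\}$ and use (1). ∎

## 4. Proof of Theorem C

We build metrics on $M$ whose Yamabe functional imitates that of the sphere, with an $(n-2)$-parameter family of minimizers. We then add a small potential, in the spirit of [AM], and prescribe a finite jet of the reduced energy exactly.

Put $\ell=n-2$. Write points of $S^n$ as $(x,y)\in\mathbb R^\ell\times\mathbb R^3$, and let $\rho=|y|$. The round metric is $g_{S^\ell_+}+\rho^2g_{S^2}$, where $S^\ell_+=\{(x,\rho)\}$ is the unit hemisphere. Let $\sigma$ be its normalized measure, and let $\nabla^S$ be the part of the round gradient tangent to the $2$-spheres. Define
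$$N_*(w)=\int_{S^n}\big(\kappa|\nabla w|^2+\kappa1_{\{\rho>1/2\}}|\nabla^Sw|^2+w^2\big)d\sigma,\qquad D_*(w)=N_*(w)-\|w\|_p^2 .$$
By the sharp Sobolev inequality and its equality cases [LP], $D_*\ge0$, and its nonnegative zeros are the multiples of
$$b_z(x)=(1-z\cdot z)^{\ell/4}(1-z\cdot x)^{-\ell/2},\qquad z\in\mathbb R^\ell,\ |z|<1 .$$
We have $-\kappa\Delta b_z+b_z=b_z^{p-1}$ and $\int b_z^p\,d\sigma=1$. By analytic continuation, both identities hold for complex $|z|<\frac12$.

### 4.1. Transplanting the model

**Lemma 2.** *There is $L$ such that for every $\eta\in(0,1)$ there exist a metric $g$ on $M$, a smooth map $X:M\to\{|x|\le1\}$ with $|\nabla X|\le L$, and a positivity-preserving linear map $u\mapsto\tilde u$ from $H^1(M)$ to $H^1(S^n)$, satisfying:*

* *(P1) $\|(2-V_g)_+\|_{\nu/2}\le\eta$.*
* *(P2) $N_*(\tilde u)\le(1+\eta)\|u\|^2$ and $D_*(\tilde u)\le(1+\eta)\|u\|^2-\|u\|_p^2$.*
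* *(P3) $\big|\int\Phi(X)u^i\,d\mu-\int\Phi(x)\tilde u^i\,d\sigma\big|\le\eta\sup|\Phi|\,\|u\|^i$ for continuous $\Phi$ and $i=0,1,2$.*
* *(P4) For $U_z=b_z\circ X$ and complex $|z|<\frac12$, the functional $\varphi\mapsto N(U_z,\varphi)-\int U_z^{p-1}\varphi$ has $*$-norm at most $\eta$.*

*Proof.* Fix a metric $g_M$ with Yamabe constant $Y_M>0$. Let $G$ be the Green function of its conformal Laplacian at a point $o$. The metric $\hat g=G^{4/(n-2)}g_M$ on $M\setminus\{o\}$ is scalar-flat and asymptotically flat of positive order [LP, §6]. By conformal invariance,
$$Y_M\|u\|^2_{L^p(d\mathrm{vol}_{\hat g})}\le c_n\int|\nabla u|^2d\mathrm{vol}_{\hat g}\tag{2}$$
for compactly supported $u$. The same holds for every rescaling of $\hat g$.

Fix $\varepsilon\le\frac14$ with $\varepsilon^{4/n}Y(S^n)<Y_M$ and $2(\varepsilon^{-2}-1)>n(n-1)$. Below, $o(1)$ refers to $s\to0$, with a radius $r=r(s)\to0$ chosen sufficiently small.

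*Shrinking the $2$-spheres.* Put
$$\zeta(\rho)=\varepsilon+(1-\varepsilon)\big(1+e^{2/s^2}\rho^2\big)^{-s},\qquad\phi=\rho\zeta,\qquad g_s=g_{S^\ell_+}+\phi^2g_{S^2}.$$
The metric $g_s$ is smooth on $S^n$, because $\zeta$ is a smooth function of $\rho^2$ with $\zeta(0)=1$. For $s\le\frac12$, differentiation gives
$$\varepsilon\le\zeta\le1,\qquad|\zeta'|/\zeta\le2s/\rho,\qquad0<\phi'\le1,\qquad\phi''\le0 .$$
Hence the warped product formula gives
$$R_{g_s}=\ell(\ell-1)-4\,\frac{(1-\rho^2)\phi''-\ell\rho\phi'}{\phi}+2\,\frac{1-(1-\rho^2)\phi'^2}{\phi^2}\ge0 .$$
Locally on $\{\rho>0\}$ we have $\zeta\to\varepsilon$ smoothly, and so
$$R_{g_s}\to n(n-1)+2(\varepsilon^{-2}-1)\rho^{-2}>2n(n-1).$$

*Attaching $M$* (compare [K]). Take $g_s$-normal coordinates $v$ at a point where $x=0$. Scale $\hat g$ down until, in its rescaled asymptotic coordinates, it is $r^2$-close in $C^2$ to the Euclidean metric on $\{|v|\ge r\}$. Replace $\{|v|\le r\}\subset S^n$ by the compact part of this manifold, and interpolate the two metrics by a cutoff on $\{r\le|v|\le2r\}$.

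This gives a metric $g$ on $M\#S^n=M$. It equals $g_s$ outside the modified region $\Omega$. On $\Omega$ we have $|R_g|\le C(s)$, and $\mu(\Omega)=O(r^n)$. This proves (P1).

Let $\chi$ be a cutoff that vanishes on $\Omega$, equals $1$ outside $\Omega\cup\{|v|\le3r\}$, and has $|\nabla\chi|\le C/r$. Put $X=\chi x$. Since $|x|\le|v|$, the gradient of $X$ is uniformly bounded.

Outside $\Omega$ we have $d\mu=\varpi^2d\sigma$, where $\varpi$ is $\zeta/\varepsilon$ times a constant $1+o(1)$. Thus $\varpi$ is uniformly bounded, $\varpi\ge1-o(1)$, and $\varpi\to1$ in measure.

*Proof of (P2) and (P3).* Choose nonnegative logarithmic cutoffs with $\chi_1^2+\chi_2^2=1$ and $\|\nabla\chi_i\|_n=o(1)$, such that $\chi_1=0$ on $\Omega$ and $\chi_2=0$ outside $\Omega\cup\{|v|\le\sqrt r\}$. Then
$$\|\chi_1u\|^2+\|\chi_2u\|^2\le\|u\|^2+o(1)\|u\|_p^2,\qquad\|u\|_p^2\le\|\chi_1u\|_p^2+\|\chi_2u\|_p^2 .$$
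On the support of $\chi_2$, the metric $g$ is $(1+o(1))$-bi-Lipschitz to the rescaled $\hat g$. Also $n(n-1)\mathrm{vol}(M,g)^{2/n}\to\varepsilon^{4/n}Y(S^n)<Y_M$. So (2) gives
$$\|\chi_2u\|_p\le\|\chi_2u\|.$$
Set $\tilde u=\varpi\chi_1u$. We have $\zeta\le1$ everywhere and, for small $s$, $\zeta\le\frac12$ on $\{\rho>\frac12\}$. Hence
$$N_*(\tilde u)^{1/2}\le\|\chi_1u\|+Cs\|\tilde u/\rho\|_{L^2(\sigma)} .$$
The set $\{\rho=0\}$ has codimension three, so Hardy's inequality gives $\|\tilde u/\rho\|_{L^2(\sigma)}^2\le CN_*(\tilde u)$. Using also $\varpi\ge1-o(1)$, we obtain
$$N_*(\tilde u)\le(1+o(1))\|\chi_1u\|^2,\qquad\|\chi_1u\|_p\le(1+o(1))\|\tilde u\|_{L^p(\sigma)} .$$
Together with $D_*\ge0$, these inequalities first give $\|u\|_p\le(1+o(1))\|u\|$, and then (P2).

Off a set of measure $o(1)$ we have $X=x$ and $u^id\mu=\tilde u^i\varpi^{2-i}d\sigma$. Hölder's inequality and the $L^p$ bounds give (P3).

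*Proof of (P4).* Test the equation for $b_z$ with $\chi\varphi$. The gradient of $b_z$ is the same for $g_s$ as for the round metric. Subtracting the result, we write the functional in (P4) as $\int(\langle F,\nabla\varphi\rangle+h\varphi)\,d\mu$, where
$$F=\kappa(\nabla U_z-\chi\varpi^{-2}\nabla b_z),$$
$$h=U_z-U_z^{p-1}-\chi\varpi^{-2}(b_z-b_z^{p-1})-\kappa\varpi^{-2}\langle\nabla b_z,\nabla\chi\rangle .$$
The last term of $h$ is $O(1/r)$ on a set of measure $O(r^n)$. It tends to $0$ in $L^{\nu/2}$ because $\nu/2<n$. The field $F$ and the rest of $h$ are bounded and tend to $0$ in measure, uniformly in $z$. ∎

### 4.2. Lowering the scalar curvature

We need a weak but parametric form of Lohkamp's theorem [Lo]. Corrugations were used to reprove that theorem in [ART].

**Lemma 3.** *Let $V_a\le V_g$ be a continuous family in $C(M)$, with $a$ in a compact Euclidean ball. For every $\eta>0$ there are metrics $g_a$, continuous in $a$ in the $C^\infty$ topology, with the same volume form as $g$, such that $|g_a-g|_g\le\eta$ and $\|V_{g_a}-V_a\|_{\nu/2}\le\eta$.*

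*Proof.* Fix $\eta'>0$. Cover $M$, up to a null set, by finitely many small disjoint open sets. On each choose a normal coordinate $\tau$ with $\big||\nabla\tau|-1\big|+|\nabla^2\tau|\le\eta'$, and orthonormal fields $e_1,e_2\perp\nabla\tau$. Put
$$S_1=e_1\otimes e_1-e_2\otimes e_2,\qquad S_2=e_1\otimes e_2+e_2\otimes e_1.$$
By cutting off and mollifying, choose smooth functions $A_a$, continuous in $a$ and supported in a fixed compact subset of these open sets. We can take them bounded independently of $\eta'$, with $\|A_a^2-n(n-1)(V_g-V_a)\|_{\nu/2}\le\eta'$. Put
$$h=\sqrt2\,k^{-1}A_a\big(\cos(k\tau)S_1+\sin(k\tau)S_2\big),\qquad g'=g(e^h\cdot,\cdot).$$
Since $h$ is trace-free, the volume forms agree. So the difference $C^l_{ij}$ of the two Levi-Civita connections satisfies $C^l_{lj}=0$, and the formula for the change of Ricci curvature gives
$$R_{g'}=g'^{ij}\mathrm{Ric}_{ij}-\nabla_i\nabla_jg'^{ij}+g'^{ij}C^m_{il}C^l_{mj}.$$
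The tensor $g'^{-1}-g^{-1}$ annihilates $d\tau$. Hence the middle term is $O(|A_a||\nabla^2\tau|)+O(1/k)$.

Put $\dot h=\sqrt2A_a(-\sin(k\tau)S_1+\cos(k\tau)S_2)$. In an orthonormal frame,
$$C^m_{il}=\tfrac12(\tau_i\dot h_{ml}+\tau_l\dot h_{mi}-\tau_m\dot h_{il})+O(1/k).$$
So the last term is $-\frac14|\nabla\tau|^2|\dot h|^2+O(1/k)$, and $|\dot h|^2=4A_a^2$. Thus $R_{g'}=R_g-A_a^2+O(\eta')+O(1/k)$, uniformly in $a$. Choose $\eta'$ small and then $k$ large. ∎

### 4.3. The potential

Fix an integer $m>\beta(f)$. Let $\mathcal P$ be the space of real polynomials on $\mathbb R^\ell$ of degree at most $m$, and let $j^m$ denote the Taylor polynomial of degree $m$ at $0$. For $W\in C_c^\infty(\{|x|<\frac12\})$ put $\Gamma_W(z)=\int W(x)b_z^2\,d\sigma$.

**Lemma 4.** *There is a linear map $a\mapsto W_a$ on $\mathcal P$ with $j^m\Gamma_{W_a}=a$. There is also a $W$ such that $\Gamma_W+1\asymp f$ near $0$ and $\Gamma_W(z)>-1$ for $0<|z|<1$.*

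*Proof.* Write $\Gamma_W=(1-|z|^2)^{\ell/2}I_W$, where $I_W(z)=\int W(x)(1-z\cdot x)^{-\ell}d\sigma$. The distribution of $x$ under $\sigma$ has a smooth positive density near $0$. Moreover $\partial_x^\gamma(1-z\cdot x)^{-\ell}|_{x=0}$ is a nonzero multiple of $z^\gamma$.

Letting $W$ approximate derivatives of the Dirac mass, we see that every polynomial is a limit of functions $I_W$ in $C^{m+1}(\{|z|\le1\})$. In particular $W\mapsto j^mI_W$ is onto $\mathcal P$. This gives the first claim. It also lets us correct the approximations so that their $m$-jets are exact.

Let $T=j^m(1-|z|^2)^{-\ell/2}$. The series in $|z|^2$ has positive coefficients, so $T\le(1-|z|^2)^{-\ell/2}$. On the closed unit ball $f\ge c|z|^{m+1}$, so we can choose $W$ with $|I_W-(f-T)|\le f/2$ there. Then
$$\Gamma_W+1=(1-|z|^2)^{\ell/2}\Big[\big((1-|z|^2)^{-\ell/2}-T\big)+(I_W+T)\Big].$$
The first summand in the bracket is nonnegative and $O(|z|^{m+1})$ near $0$. The second lies between $f/2$ and $3f/2$. ∎

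### 4.4. Construction of the metric

For small $t>0$, apply Lemma 2 with $\eta=t^2$. Then apply Lemma 3, with a sufficiently small tolerance, to
$$V_a=\min\{V_g,\ 1+t(W+W_a)(X)\},\qquad a\in\mathcal P,\ |a|\le1.$$
The resulting metrics $g_{t,a}$ satisfy (P2)–(P4) with $\eta=2t^2$. By (P1),
$$\|V_{g_{t,a}}-1-t(W+W_a)(X)\|_{\nu/2}\le2t^2.\tag{3}$$

*Lemma 1 applies uniformly to $U_z=b_z\circ X$.* Here $\psi_i=\frac\ell2X_i$. Hypothesis (H1) follows from the gradient bound and (P3), and the Sobolev inequality follows from (P2).

Suppose uniform coercivity fails. Then along a sequence $t\to0$ there are $u\in H$ with $\|u\|=1$ and $B(u,u)\le o(1)$. By (P2) and (P3), a weak limit $w$ of the $\tilde u$ is orthogonal to $1,x_1,\dots,x_\ell$ and satisfies
$$N_*(w)\le1\le(p-1)\int w^2d\sigma.$$
For mean-zero $w$, however, $N_*(w)\ge(1+\kappa n)\int w^2=(p-1)\int w^2$, with equality only for linear functions of $x$. So $w=0$, a contradiction.

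*Prescribing the jet.* By (P3), (P4) and (3),
$$\|\mathrm{Res}(U_z)\|_*\le Ct,\qquad\mathcal Q(U_z)=1+t\Gamma_{W+W_a}(z)+O(t^2).$$
Lemma 1(a) gives
$$\mathcal Q(u_z)=1+t\big(\Gamma_W+\Gamma_{W_a}+e_a\big)(z),$$
where $e_a$ is holomorphic, real for real $z$, and bounded by $Ct$ on the complex ball $|z|<r_0$.

For fixed $t$, the jet $j^me_a$ is continuous in $a$. Indeed, $H$ does not depend on $a$. Elliptic estimates make the functions $w_z$ precompact in $C^1$ as $a$ varies, and uniqueness of the small solution identifies their limits. So $e_a(z)$ is continuous in $a$, and Cauchy's formula applies.

Brouwer's theorem now gives $a$ with $a=-j^me_a$ and $|a|\le Ct$. For this $a$ we have $\Gamma_{W_a}+e_a=O(t|z|^{m+1})$. For small $t$ it follows that
$$\mathcal Q(u_z)-(1-t)\asymp tf(z)\qquad(z\text{ real},\ |z|\le r_0/2).\tag{4}$$

*Global minimality.* Let $u$ be a Yamabe minimizer of this metric with $\|u\|_p=1$. Then $\mathcal Q(u)\le1-t$. So (3), (P2) and (P3) give
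$$\|u\|^2\le1+O(t),\qquad D_*(\tilde u)+t\int W\tilde u^2d\sigma\le-t+O(t^2).$$
Let $w$ be a weak limit of $\tilde u$ along any sequence $t\to0$. Then $N_*(w)\le1$, $\int Ww^2d\sigma\le-1$, and $D_*(\tilde u)\to0$. The Brezis–Lieb lemma gives
$$D_*(\tilde u)\ge D_*(w)+D_*(\tilde u-w)+o(1),$$
so $D_*(w)=0$. Thus $w=cb_z$ with $0\le c\le1$ and $c^2\Gamma_W(z)\le-1$. Lemma 4 forces $w=1$. By (P3),
$$\|u-1\|^2=\|u\|^2-2\int u+1\to0.$$

So, for small $t$, all normalized minimizers lie in the neighbourhood of Lemma 1(b). By (4), they are exactly the multiples of $u_0$. Near $u_0$,
$$Q(u)-Y\asymp\|h\|^2+f(z),\qquad d(u,\mathcal M)\asymp\|h\|+|z| .$$
Uniqueness shows that the metric is not conformally round. Hence minimizing sequences are precompact, and $\alpha=\max\{2,\beta(f)\}=\beta(f)$.

### 4.5. Polynomials with a given exponent

The polynomials $|z|^{2k}$ give the even integers. Now let $\alpha/2=k+j/b$ with integers $k\ge3$ and $0\le j<b$. In the variables $z_0,\dots,z_{b-1}$, put $z_b:=z_0^2$ and
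$$f=(z_0^{k-1}z_j)^2+\sum_{0\le i,l<b}(z_iz_{l+1}-z_{i+1}z_l)^2 .$$
The sum vanishes only on the curve $z_i=s^{b+i}$. On that curve $f=s^{b\alpha}\asymp|z|^\alpha$ near $0$. So $f>0$ away from $0$, and $\beta(f)\ge\alpha$.

Suppose $f=o(|z|^\alpha)$ along a sequence $z\to0$. The relations $z_i^2=z_{i-1}z_{i+1}+o(|z|^2)$ give $z_i=o(|z|)$ for $i\ge1$, by downward induction. So $|z|\sim|z_0|$.

Put $y_i=z_i/z_0$. Since $\alpha\ge6$, we have $y_{i+1}=y_1y_i+o(|z_0|)$, and hence $y_i=y_1^i+o(|z_0|)$. As $y_b=z_0$, this gives $|y_j|\sim|z_0|^{j/b}$. Then $(z_0^{k-1}z_j)^2\sim|z|^\alpha$, a contradiction.

So $\beta(f)=\alpha$. Adding the squares of any unused variables completes the proof of Theorem C. ∎

## 5. Proof of Theorem B

By Theorem A, exponents in $(4,6)$ require infinitely many unit-volume minimizers. We construct a circle of minimizers for a subcritical problem on $S^3$, and then realize that problem exactly as a Yamabe problem.

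Let $n\ge6$, so that $2<p\le3$. On $S^3\subset\mathbb R^4$, with normalized measure $\sigma$, let $T=x_3\partial_4-x_4\partial_3$. For a smooth function $A$ with $|A|\le\frac12$ put
$$\mathcal S_A(u)=\|u\|_p^{-2}\int_{S^3}\big(|\nabla u|^2+A(Tu)^2+\lambda u^2\big)d\sigma .$$
Since $p<6$, normalized minimizing sequences are precompact.

### Step 1. A sphere of minimizers

For $\lambda=\lambda_*:=3/(p-2)$, Frank [F, Theorem 2] proved that $\mathcal S_0(u)-\lambda_*\ge c\,d(u,\{\text{constants}\})^4$. By compactness and elliptic regularity, minimizers of mean one converge smoothly to $1$ as $\lambda\to\lambda_*$.

The Lyapunov–Schmidt reduction at $1$ is $O(4)$-equivariant. It gives functions $1+z\cdot x+O(|z|^2)$, for $z\in\mathbb R^4$, and an analytic reduced energy $\mathfrak f(|z|^2,\lambda)$. We have
$$\partial_1\mathfrak f(0,\lambda)=\tfrac14\big(3-(p-2)\lambda\big),\qquad\partial_1^2\mathfrak f(0,\lambda_*)>0,$$
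the latter by Frank's inequality.

Fix $\lambda$ slightly larger than $\lambda_*$. The minimum is then attained exactly on a small sphere $|z|=r>0$, and it is nondegenerate in the radial direction. So the minimizers of $\mathcal S_0$ are the multiples of
$$u_e(x)=U(e\cdot x),\qquad e\in S^3,$$
and the Hessian is positive definite transversally to this cone. In particular, $\mathcal S_0$ has optimal exponent $2$.

Since $U(s)=1+rs+O(r^2)$ in $C^1$, we have $U'>0$ on $[-1,1]$. By elliptic regularity $U$ is analytic there, including at the endpoints. Multiply $U$ by a constant so that
$$(s^2-1)U''+3sU'=\lambda(U^{p-1}-U).$$
Integrating the equation over $S^3$ gives $U(-1)<1<U(1)$. Put $G=(U')^2>0$.

### Step 2. Neither the even nor the odd part of $G$ is a polynomial

The functions $v_\pm(\rho)=U(\pm\cosh\rho)$, initially defined for small $\rho$, solve
$$v''+2\coth\rho\;v'=\lambda(v^{p-1}-v),\qquad v'(0)=0.$$
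Continue them by this equation.

The function $v_+$ is increasing and satisfies $v_+''+3v_+'\ge cv_+^{p-1}$ for $\rho\ge1$. It cannot exist for all $\rho$. Otherwise, testing with a high power $\chi$ of a cutoff on $[R,2R]$ and using Hölder's inequality would give $\int v_+^{p-1}\chi\le CR^{-1/(p-2)}$, contradicting $v_+>1$. So $v_+$ blows up at a finite $\rho_0$, and $v_+'$ is unbounded on $[0,\rho_0)$.

For $v_-$, the energy $\frac12v'^2+\lambda(v^2/2-v^p/p)$ is nonincreasing. So $v_-$ and $v_-'$ stay bounded while $v_->0$. If $p=3$, the nonlinearity is a polynomial, and the same argument gives analyticity and boundedness for all $\rho$.

Suppose the even or the odd part of $G$ is a polynomial. Then $v_-'^2\pm v_+'^2$ is a polynomial in $\cosh\rho$. Hence $v_-'^2$ has an unbounded analytic continuation to $[0,\rho_0)$.

This forces $p<3$ and a first zero $\rho_1<\rho_0$ of $v_-$. The zero is simple, by ODE uniqueness. Since $v_-'^2$ is analytic and nonzero at $\rho_1$, the function $v_-$ is analytic there. The equation then makes $v_-^{p-1}$ smooth up to $\rho_1$. This is false at a simple zero, because $1<p-1<2$.

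Consequently $G^{(i)}(0)\ne0$ for infinitely many even $i$ and infinitely many odd $i$.

### Step 3. The first-order perturbation

Write a given rational $\alpha\ge4$ as $\alpha=2+2k/j$ with integers $k\ge j\ge1$. On $S^2$ put
$$P(\omega)=(\omega_3-\omega_2^j)^2+(1-\omega_1)^k,\qquad\omega_0=(1,0,0).$$
Then $P\ge c|\omega-\omega_0|^{2k}$. At each point, either $|\omega_3-\omega_2^j|\ge|\omega_3|/2$ or $|\omega_2|^j\ge|\omega_3|/2$. In both cases
$$\omega_3^2P(\omega)\ge c|\omega_3|^\alpha.\tag{5}$$
The two sides are comparable along the curve $\omega_3=\omega_2^j$ near $\omega_0$.

Write $x=(x',x_4)$, $e=(e',e_4)$ and $\omega=e'/|e'|$. For any smooth $A$ that is even in $x_4$, put
$$\Gamma_A(e)=\int A(Tu_e)^2d\sigma=\int A\,G(e\cdot x)(e_4x_3-e_3x_4)^2d\sigma .$$
This function is even in $e_4$. On the equator,
$$\Gamma_A(\omega,0)=\omega_3^2J_A(\omega),\qquad J_A(\omega)=\int Ax_4^2\,G(\omega\cdot x')\,d\sigma .$$
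Letting $A$ approximate derivatives of the Dirac mass at $x'=0$, we obtain each $G^{(|\gamma|)}(0)\omega^\gamma$ as a $C^\infty$ limit of functions $J_A$. By Step 2 and the identity $|\omega|^2=1$, these span all polynomials on $S^2$. So the $J_A$ are dense in $C^\infty(S^2)$. In particular, there is a linear map $a\mapsto A_a$, on the space of $2k$-jets at $\omega_0$, such that $J_{A_a}$ has jet $a$.

Call a smooth function $\Phi$ on $S^3$, even in $e_4$, *confining* if

* $\Phi>0$ for $|e_4|\ge\frac12$, and
* the continuous extension of $(\Phi(e)-\Phi(\omega,0))/e_4^2$ is positive for $|e_4|\le\frac12$.

This is a $C^2$-open condition among even functions.

**Claim.** *There is $A^*$ such that $\Gamma_{A^*}$ is confining, $J_{A^*}$ has the same $2k$-jet as $P$ at $\omega_0$, and $|J_{A^*}-P|\le P/2$.*

By density and jet correction, choose $A'$ such that $J_{A'}$ has the correct jet and $|J_{A'}-P|\le P/4$. As $A''$ approximates surface measure on $\{x_4=0\}$, we have, smoothly,
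$$J_{A''}\to0,\qquad\Gamma_{A''}\to\Gamma_*=e_4^2\int_{S^2}x_3^2\,G(e'\cdot x')\,dx' .$$
Since $G>0$, the function $\Gamma_{A'}+L\Gamma_*$ is confining for large $L$. Take $A^*=A'+LA''+A_a$, with $A''$ far along the approximation and a small $a$ that restores the jet. This proves the claim.

### Step 4. The exact perturbation

Let $A=t(A^*+A_a)$. Let $H_e$ be the $L^2$-orthogonal complement of the tangent space at $u_e$ to the cone of minimizers of $\mathcal S_0$.

By Step 1 and the implicit function theorem in Hölder spaces, there is a unique small $w=w(t,a,e)\in H_e$ with $d\mathcal S_A(u_e+w)|_{H_e}=0$. It is smooth in the parameters and vanishes at $t=0$. As in Lemma 1(b), every nearby $u\geq0$ has the form $c(u_e+w+h)$ with $h\in H_e$, and
$$\mathcal S_A(u)-\mathcal S_A(u_e+w)\asymp\|h\|^2 .$$
The function
$$\Phi_{t,a}(e)=t^{-1}\|u_e\|_p^2\,\big(\mathcal S_A(u_e+w)-\min\mathcal S_0\big)$$
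is even in $e_4$. It extends smoothly to $t=0$, with value $\Gamma_{A^*+A_a}$.

On the circle $\mathcal C=\{e_3=e_4=0\}$ we have $Tu_e=0$. So for $e\in\mathcal C$, the function $u_e$ is an exact critical point of every $\mathcal S_A$, with unchanged energy. Hence $w$, $\Phi_{t,a}$ and $\nabla\Phi_{t,a}$ vanish on $\mathcal C$. It follows that
$$\Phi_{t,a}(\omega,0)=\omega_3^2J_{t,a}(\omega),$$
where $J_{t,a}$ is smooth in all variables and $J_{0,a}=J_{A^*}+J_{A_a}$.

By the implicit function theorem, choose $a(t)=O(t)$ so that $J_{t,a(t)}$ has the same $2k$-jet as $P$ at $\omega_0$. For small $t>0$, the function $\Phi_{t,a(t)}$ is confining, and
$$|J_{t,a(t)}-J_{A^*}|\le Ct|\omega-\omega_0|^{2k+1}\le P/4.$$
Thus $\Phi_{t,a(t)}\asymp e_4^2+\omega_3^2P(\omega)$ for $|e_4|\le\frac12$, and it is positive elsewhere.

By compactness, minimizers of $\mathcal S_A$ approach those of $\mathcal S_0$ as $t\to0$. So for small $t>0$ they are exactly the multiples of the $u_e$ with $e\in\mathcal C$. The distance to them is comparable to $\|h\|+\mathrm{dist}(e,\mathcal C)$. By (5) and its sharpness, $\mathcal S_A$ has optimal exponent $\alpha$.

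These functions $A$ can be taken arbitrarily small in $C^\infty$. For $\alpha=2$ we take $A=0$.

### Step 5. Realization as a Yamabe problem

Let $F=SU(2)\times T^{n-6}$, of dimension $m=n-3\geq3$, with the product of the unit round metric and a flat metric. Let $M=S^3\times F$, viewed as a trivial principal $F$-bundle.

Give the base the metric $\gamma$ with $\gamma^{-1}=g_{S^3}^{-1}+A\,T\otimes T$. Given a connection $\vartheta$ with curvature $\Omega$, let $g$ be the connection metric whose fibre lengths are scaled by
$$\phi=\varepsilon(1+A|T|^2)^{1/(2m)} .$$
Its normalized volume measure is the product of $\sigma$ and Haar measure. O'Neill's formulas give
$$R_g=R_\gamma+\frac6{\phi^2}-2m\frac{\Delta_\gamma\phi}\phi-m(m-1)\frac{|\nabla\phi|_\gamma^2}{\phi^2}-\frac{\phi^2}4|\Omega|_\gamma^2,\tag{6}$$
where $|\Omega|^2=\sum_{i,j}|\Omega(e_i,e_j)|^2$. Put $\mathsf E(u)=\int_M(|\nabla u|^2+\lambda u^2)\,d\mu$.

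*Choice of $\varepsilon$.* Let $v$ have mean zero on each fibre. Parallel transport preserves Haar measure. So the gradient of $\|v\|_{L^2(F)}$ on the base is bounded by the $L^2(F)$ norm of the horizontal gradient of $v$. The Sobolev inequality on the base and the Sobolev–Poincaré inequality on the fibre give
$$\|v\|_{L^6(S^3;L^2(F))}\le C\,\mathsf E(v)^{1/2},\qquad\|v\|_{L^2(S^3;L^{2m/(m-2)}(F))}\le C\varepsilon\,\mathsf E(v)^{1/2}.$$
The constant is independent of $\varepsilon$, of $\vartheta$, and of $A$ with $|A|\le\frac12$. Hölder's inequality with weights $3/n$ and $m/n$ gives $\|v\|_p\le C\varepsilon^{m/n}\mathsf E(v)^{1/2}$. Fix $\varepsilon$ so small that
$$\lambda(p-1)\|v\|_p^2\le\tfrac12\mathsf E(v),\qquad6+6\varepsilon^{-2}>c_n\lambda.\tag{7}$$

*Choice of the connection.* We arrange that $R_g\equiv c_n\lambda$. Let $\theta$ be the Maurer–Cartan form of the base $S^3=SU(2)$. The connection $\tau\theta$ has curvature $\Omega_0(X,Y)=(\tau^2-\tau)[\theta X,\theta Y]$, so $|\Omega_0|^2=24(\tau^2-\tau)^2$. For $A=0$, formula (6) reads
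$$R_g=6+6\varepsilon^{-2}-6\varepsilon^2(\tau^2-\tau)^2.$$
Choose $\tau>1$ so that this equals $c_n\lambda$.

For small $A$, take $\vartheta=(\tau+c)\theta+\iota_{\nabla\psi}\Omega_0$, where $c\in\mathbb R$ and $\int\psi\,d\sigma=0$. By the Bianchi identity, the variation of the curvature in the direction $\iota_Z\Omega_0$ is
$$(\nabla_Z\Omega_0)(X,Y)+\Omega_0(\nabla_XZ,Y)+\Omega_0(X,\nabla_YZ).$$
Moreover $|\Omega_0|$ is constant, and $\sum_j\langle\Omega_0(e_i,e_j),\Omega_0(e_l,e_j)\rangle=\frac13|\Omega_0|^2\delta_{il}$. Hence the linearization of $|\Omega|^2$ is
$$(\psi,c)\mapsto\tfrac43|\Omega_0|^2\Delta\psi+48(\tau^2-\tau)(2\tau-1)c .$$
This is an isomorphism from the product of the mean-zero $C^{2,1/2}$ functions with $\mathbb R$ onto $C^{0,1/2}$.

So the implicit function theorem solves $R_g\equiv c_n\lambda$ for all $A$ that are small in $C^3$. The equation is elliptic and of second order in $\psi$, so $\psi$ is smooth. Take $A$ from Step 4, small enough for this purpose.

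*Conclusion.* Now $Q(u)$ is a constant multiple of $\mathsf E(u)/\|u\|_p^2$, which equals $\mathcal S_A(u)$ for functions on the base. Let $\Lambda_0=\min\mathcal S_A\le\lambda$, and put $\mathsf D(u)=\mathsf E(u)-\Lambda_0\|u\|_p^2$.

Write $u\ge0$ as $\bar u+v$, where $\bar u$ is its fibre average. Since $F$ acts by isometries, $\mathsf E(u)=\mathsf E(\bar u)+\mathsf E(v)$.

The function $s\mapsto\|\bar u+sv\|_p^2$ has derivative zero at $s=0$. By Hölder's inequality, its second derivative is at most $2(p-1)\|v\|_p^2$. Hence
$$\|u\|_p^2\le\|\bar u\|_p^2+(p-1)\|v\|_p^2,$$
which is the commutative case of an inequality in [RX]. By (7),
$$\mathsf D(u)\ge\mathsf D(\bar u)+\tfrac12\mathsf E(v).$$

So the Yamabe minimizers of $g$ are exactly the lifts of the minimizers of $\mathcal S_A$. If $\mathsf E(u)=1$, then $\mathsf E(\bar u)\le1$, and Step 4 gives $\mathsf D(\bar u)\ge c\,\mathrm{dist}_{H^1}(\bar u,\mathcal M)^\alpha$. The last display then shows that $\alpha$ is admissible on $M$. Functions on the base show that no smaller exponent is admissible. ∎
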